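\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\def\vint{\mathop{\mathchoice{-\kern-10.5pt\int}{-\kern-8pt\int}{-\kern-6pt\int}{-\kern-6pt\int}}\nolimits}

\begin{document}

\title[Harmonic quasi-isometric maps]{A sharp existence theorem for harmonic quasi-isometric maps into Gromov hyperbolic $\CAT(0)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize the Gromov hyperbolic manifolds of Ricci curvature bounded from below on which every quasi-isometric map to a Gromov hyperbolic $\CAT(0)$-space is at bounded distance from a harmonic map. For non-compact, non-collapsed manifolds the condition is that the Laplacian has a spectral gap. The target need not be locally compact. For Hadamard manifolds of curvature bounded from below we obtain existence without a negative upper curvature bound, and uniqueness if the target is $\CAT(-1)$. The lower curvature bound cannot be omitted. Existence extends to coarse Lipschitz maps for which preimages of balls grow slower than doubly exponentially, and this rate is sharp. This strengthens results of Benoist-Hulin, Sidler-Wenger, and Riestenberg-Smillie.
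\end{abstract}

\maketitle

\section{Introduction}

Schoen and Li-Wang conjectured that a quasi-isometry of a rank one symmetric space is always at bounded distance from a unique harmonic map. This was proved through the work of Markovic \cite{Mar15}, \cite{Mar17}, Lemm-Markovic \cite{LM18}, and Benoist-Hulin \cite{BH17}; uniqueness goes back to \cite{LW98}. Benoist-Hulin went on to treat quasi-isometric maps, and even coarse embeddings, between Hadamard manifolds of pinched negative curvature \cite{BH21}, and then allowed convex cocompact quotients as domains \cite{BH20}. To\v{s}i\'c \cite{Tos23} studied further classes of maps between pinched Hadamard manifolds. Sidler-Wenger \cite{SW21} proved existence for quasi-isometric maps from a Hadamard manifold of pinched negative curvature to a locally compact, Gromov hyperbolic $\CAT(0)$-space. More recently, Riestenberg-Smillie \cite{RS25} isolated a condition, called stability, under which a map from a manifold of Ricci curvature bounded from below to a locally compact $\CAT(0)$-space is at bounded distance from a harmonic map, and they applied it to symmetric spaces of higher rank.

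The purpose of this paper is to determine exactly for which domains of Ricci curvature bounded from below the theorem of Sidler-Wenger holds, and to free it from local compactness of the target. All Riemannian manifolds will be complete, connected, and of dimension at least $2$. All $\CAT(0)$-spaces will be complete, and harmonic maps are understood in the sense of Korevaar-Schoen \cite{KS93}, see Section~\ref{sec:harmonic}. We call a Riemannian manifold $X$ \emph{dissipative} if there are $C,\lambda>0$ such that its heat kernel satisfies
\begin{equation}\label{eq:dissipative}
 \int_{B(z,1)} p_t(x,x')\,d\vol(x')\leq Ce^{-\lambda t}\qquad\text{for all $x,z\in X$ and $t>0$.}
\end{equation}
We write $\lambda_1(X)$ for the bottom of the $L^2$-spectrum of $-\Delta$. Our main result reads as follows.

\begin{thm}\label{thm:main}
Let $X$ be a non-compact, Gromov hyperbolic Riemannian manifold of Ricci curvature bounded from below. The following are equivalent.
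\begin{enumerate}
\item[(i)] Every quasi-isometric map from $X$ to a Gromov hyperbolic $\CAT(0)$-space is at bounded distance from an energy minimizing harmonic map which is globally Lipschitz.
\item[(ii)] For every $k\geq 2$, every quasi-isometric map from $X$ to the real hyperbolic space $\Hyp^k$ is at bounded distance from a harmonic map.
\item[(iii)] $X$ is dissipative.
\end{enumerate}
If $\inf_{x\in X}\vol(B(x,1))>0$ then these are also equivalent to
\begin{enumerate}
\item[(iv)] $\lambda_1(X)>0$.
\end{enumerate}
\end{thm}

Here, a map $f\colon X\to Y$ is \emph{quasi-isometric} if there are $L\geq 1$ and $c\geq 0$ with
$$L^{-1}d(x,x')-c\leq d(f(x),f(x'))\leq L\, d(x,x')+c$$
for all $x,x'\in X$, and it is \emph{coarse Lipschitz} if the second inequality holds. Gromov hyperbolicity of $X$ is no restriction in the theorem, because without it there are no maps as in (i). The volume bound is needed for (iv): the quotient of $\Hyp^2$ by a parabolic isometry has $\lambda_1=\frac14$ but admits no harmonic quasi-isometric map to $\Hyp^k$, see \cite[Section 3]{BH20}. For a description of the equivalent isoperimetric condition in terms of the boundary at infinity, when $X$ has bounded geometry, we refer to \cite{Cao00} and \cite{MR18}.

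For Hadamard manifolds, condition (iv) is automatic, and we can also prove uniqueness.

\begin{thm}\label{thm:Hadamard}
Let $X$ be a Hadamard manifold of sectional curvature bounded from below and let $Y$ be a Gromov hyperbolic $\CAT(0)$-space. Then every quasi-isometric map $f\colon X\to Y$ is at bounded distance from a Lipschitz, energy minimizing harmonic map. If $Y$ is $\CAT(-1)$ then there is only one energy minimizing harmonic map at bounded distance from $f$.
\end{thm}

Thus the negative upper curvature bound on $X$ and the local compactness of $Y$ can both be deleted from \cite[Theorem 1.1]{SW21}. Uniqueness fails for $Y=\Hyp^2\times[0,1]$, as noted in \cite{SW21}. It was known when $X$ and $Y$ are pinched Hadamard manifolds \cite{BH21}, and under cocompactness assumptions \cite{LW98}, \cite{RS25}.

Our existence proof needs much less than a quasi-isometric map, and it does not use that $X$ is Gromov hyperbolic. Given $f\colon X\to Y$, let $N_f(r)\in\N\cup\{\infty\}$ be the least number such that the preimage of each closed ball of radius $r$ in $Y$ can be covered by $N_f(r)$ open unit balls of $X$.

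\begin{thm}\label{thm:general}
Let $X$ be a dissipative Riemannian manifold of Ricci curvature bounded from below and let $Y$ be a Gromov hyperbolic $\CAT(0)$-space. Let $f\colon X\to Y$ be a coarse Lipschitz map such that
\begin{equation}\label{eq:growth}
\text{for every $\varepsilon>0$ there are arbitrarily large $r$ with } N_f(r)\leq \exp(e^{\varepsilon r}).
\end{equation}
Then $f$ is at bounded distance from a Lipschitz, energy minimizing harmonic map.
\end{thm}

By Lemma~\ref{lem:gap}, this applies to every $X$ of bounded geometry with $\lambda_1(X)>0$. If $f$ is quasi-isometric then $N_f$ grows at most exponentially. The same is true if $Y$ has bounded growth at some scale (see Section~\ref{sec:Gromov}) and $f$ is a \emph{coarse embedding}, that is, a coarse Lipschitz map for which preimages of balls of radius $r$ have diameter bounded in terms of $r$. Hence Theorem~\ref{thm:general} extends the existence result for coarse embeddings in \cite{BH21} to singular targets and to domains which are not hyperbolic.

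Our last theorem shows that two of the remaining hypotheses cannot be removed.

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item[(a)] For every $n\geq 3$ there is a bijective quasi-isometric map between two $n$-dimensional Hadamard manifolds of sectional curvature at most $-1$ which is not at bounded distance from any harmonic map.
\item[(b)] For every $n\geq 2$ there is a coarse embedding $f$ of $\Hyp^n$ into a Hadamard manifold of sectional curvature at most $-1$ which satisfies $N_f(r)\leq\exp(e^{2r})$ for all large $r$ and is not at bounded distance from any harmonic map.
\end{enumerate}
\end{thm}

After rescaling the target in (b), one sees that no single value of $\varepsilon$ suffices in \eqref{eq:growth}. We do not know whether the lower curvature bound is needed for the existence of a harmonic map when $X$ is a Hadamard surface.

We now outline the proofs. As in \cite{BH17}, \cite{BH21}, \cite{SW21}, and \cite{RS25}, we solve Dirichlet problems on an exhaustion of $X$ and bound the distance of the solutions to $f$. The notion of stability, and the idea of combining it with a quadrilateral inequality to get such a bound, are due to Riestenberg-Smillie \cite{RS25}. Sections~\ref{sec:boundary} and \ref{sec:distance} give a version of this step. There are three main new ingredients. First, we derive stability from \eqref{eq:dissipative} and \eqref{eq:growth} by following the image of a Brownian path. This takes the place of the estimates for harmonic measures of cones used in \cite{BH21} and \cite{SW21}, which depend on pinching. It is close in spirit to proofs of linear progress for random walks on groups, see \cite{MS20}. Second, the solutions of the Dirichlet problems have no reason to subconverge when $Y$ is not locally compact. We use their asymptotic centers, a tool from fixed point theory \cite{Ede72}, as boundary values for a second sequence of Dirichlet problems, and we show that the new solutions form a Cauchy sequence. Third, to show that (ii) implies (iii), we apply the Bonk-Schramm embedding theorem \cite{BS00}, which was brought to this subject in \cite{SW21}, to a whole family of conformal deformations of $X$, and we use Baire's theorem to obtain uniform constants.

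\section{Preliminaries}

\subsection{Basic notation}

We write $d$ for the metric of any space, $B(x,r)$ and $\bar B(x,r)$ for open and closed balls, and $[x,x']$ for a geodesic from $x$ to $x'$. The pointwise Lipschitz constant of a map $u$ is $\Lip u(x):=\limsup_{z\to x}d(u(x),u(z))/d(x,z)$. Integrals over a manifold are taken with respect to the Riemannian volume, and $\vint_A$ is the average over $A$. A \emph{domain} is a bounded open set with smooth boundary; it need not be connected.

Until the end of Section~\ref{sec:uniqueness}, $X$ is a non-compact Riemannian manifold of dimension $n\geq2$ and of Ricci curvature bounded from below. The letter $C$ denotes constants which may change from line to line but never depend on a choice of points. Constants written $C_R$ or $c_R$ are positive and depend only on $X$ and $R$.

\subsection{Some Riemannian preliminaries}

By the Bishop-Gromov inequality, $\vol(B(x,2R))\leq C_R\vol(B(x,R))$, and a $1$-separated subset of a ball of radius $R$ has at most $Ce^{CR}$ points. In particular, such a ball can be covered by $Ce^{CR}$ unit balls.

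Inequalities involving the Laplacian are meant in the weak sense, and $h$ is \emph{subharmonic} if $\Delta h\geq 0$. The following lemma says that a subharmonic function is almost constant and almost harmonic near a point where it is almost maximal.

\begin{lem}\label{lem:almost-max}
Let $h$ be a locally Lipschitz function on $B(x,4R)$ with $h\leq M$ and $\Delta h\geq g$, where $M\in\R$ and $g\geq 0$ is locally integrable. Then
$$\vint_{B(x,R)}(g+M-h)\leq C_R\,(M-h(x)).$$
\end{lem}

\begin{proof}
Moser's weak Harnack inequality, see \cite[Sections 5.4 and 5.6]{SC02}, applied to the non-negative superharmonic function $M-h$, gives $\vint_{B(x,2R)}(M-h)\leq C_R(M-h(x))$. By \cite[Theorem 6.33]{CC96} there is a smooth $\eta\colon X\to[0,1]$, compactly supported in $B(x,2R)$, with $\eta=1$ on $B(x,R)$ and $|\Delta\eta|\leq C_R$. Hence
$$\int_{B(x,R)}g\leq\int (h-M)\,\Delta\eta\leq C_R\int_{B(x,2R)}(M-h),$$
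and the lemma follows from volume doubling.
\end{proof}

\subsection{Brownian motion}\label{sec:BM}

Let $(Z_t)_{t\geq0}$ be the Brownian motion on $X$ with generator $\Delta$. Its transition density is $p_t$. Probability and expectation for $Z_0=x$ are denoted by $\Pb_x$ and $\Ex_x$. Set $S_t:=\sup_{s\leq t}d(Z_0,Z_s)$. By comparison of the radial process with that of a space form, see \cite[Chapter 3]{Hsu02}, the lifetime is infinite and
\begin{equation}\label{eq:tail}
 \Pb_x(S_1\geq r)\leq Ce^{-r}\qquad\text{for all $x\in X$ and $r>0$.}
\end{equation}
The Markov property then yields, for $k\in\N$,
\begin{equation}\label{eq:moments}
 \Ex_x[S_k^2]\leq Ck^2\qquad\text{and}\qquad \Ex_x[e^{S_k/2}]\leq C^k.
\end{equation}
The heat kernel bounds of Li-Yau \cite{LY86}, see also \cite[Section 5.6]{SC02}, give $p_1(x,x)\leq C/\vol(B(x,1))$ and
\begin{equation}\label{eq:hit}
 \Pb_x(Z_1\in B(z,1))\geq c_R\qquad\text{whenever $d(x,z)\leq R$.}
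\end{equation}

Let $h$ be subharmonic in a bounded open set $\Omega$ and continuous on $\overline\Omega$. Then $h(x)\leq\Ex_x[h(Z_\tau)]$ for every $x\in\Omega$ and every bounded stopping time $\tau$ which does not exceed the exit time from $\Omega$. If $h$ is continuous and subharmonic on $X$ and $|h|$ grows at most linearly then \eqref{eq:moments} and dominated convergence give $h(x)\leq\Ex_x[h(Z_t)]$ for all $t\geq0$.

\begin{lem}\label{lem:gap}
If $X$ is dissipative then $\lambda_1(X)>0$. The converse holds if $\inf_x\vol(B(x,1))>0$.
\end{lem}

\begin{proof}
If \eqref{eq:dissipative} holds then $\langle e^{t\Delta}\varphi,\varphi\rangle=O(e^{-\lambda t})$ for every $\varphi\in C_c(X)$. The spectral measure of $\varphi$ with respect to $-\Delta$ is therefore supported in $[\lambda,\infty)$, and $\lambda_1(X)\geq\lambda$ by density. Conversely, for $t\geq1$ we have
$$p_t(x,z)=\big\langle e^{(t-1)\Delta}p_{1/2}(x,\cdot),p_{1/2}(z,\cdot)\big\rangle\leq e^{-\lambda_1(X)(t-1)}\sqrt{p_1(x,x)\,p_1(z,z)}.$$
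The lower volume bound makes the square root uniformly bounded. Since the volumes of unit balls are also bounded from above, \eqref{eq:dissipative} follows.
\end{proof}

\subsection{Gromov hyperbolicity and $\CAT(0)$-spaces}\label{sec:Gromov}

Our reference is \cite{BrH99}. The Gromov product is $(x\mid y)_p:=\frac12[d(x,p)+d(y,p)-d(x,y)]$. A metric space is $\delta$-hyperbolic if
$$(x\mid z)_p\geq\min\{(x\mid y)_p,(y\mid z)_p\}-\delta$$
for all $x,y,z,p$, and it is Gromov hyperbolic if this holds for some $\delta\geq0$. In a geodesic $\delta$-hyperbolic space one has
\begin{equation}\label{eq:dist-geodesic}
 d(z,[x,y])\leq(x\mid y)_z+2\delta.
\end{equation}
If $y_0,\dots,y_k$ are points with $d(y_j,y_{j+1})\leq\ell$ for all $j$ then repeated bisection gives $(y_0\mid y_k)_p\geq\min_j(y_j\mid y_{j+1})_p-\delta\lceil\log_2k\rceil$ for every $p$. Hence
\begin{equation}\label{eq:chain}
 \min_j d(p,y_j)\leq (y_0\mid y_k)_p+\ell+\delta\lceil\log_2k\rceil.
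\end{equation}

A metric space has \emph{bounded growth at some scale} if there are $0<r<R$ and $N\in\N$ such that each ball of radius $R$ can be covered by $N$ balls of radius $r$. In a geodesic space, balls of radius $r+k(R-r)$ can then be covered by $N^k$ balls of radius $r$. The Bonk-Schramm theorem \cite[Theorem 1.1]{BS00} provides, for every geodesic Gromov hyperbolic space of bounded growth at some scale, a map $f$ into some $\Hyp^k$ and a number $\mu>0$ such that $|d(f(x),f(x'))-\mu\, d(x,x')|$ is bounded.

Any four points $p,p',q,q'$ of a $\CAT(0)$-space satisfy Reshetnyak's inequality
\begin{equation}\label{eq:quad}
 \big|d^2(p,q')+d^2(p',q)-d^2(p,q)-d^2(p',q')\big|\leq 2\,d(p,p')\,d(q,q'),
\end{equation}
see \cite[Corollary 2.1.3]{KS93} or \cite[Section 2]{Stu03}.

\section{Harmonic maps into metric spaces}\label{sec:harmonic}

Let $Y$ be a $\CAT(0)$-space and $\Omega\subset X$ a domain. Korevaar-Schoen \cite{KS93} define the Sobolev space $W^{1,2}(\Omega,Y)$ and assign to each of its elements $u$ a trace on $\partial\Omega$ and an energy density $e_u\in L^1(\Omega)$. We normalize so that $e_u=|Du|^2$ for smooth maps between manifolds.

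\begin{defn}
A map $u\in W^{1,2}(\Omega,Y)$ is energy minimizing harmonic if it minimizes $\int_\Omega e_u$ among all maps with the same trace. A map defined on $X$ is energy minimizing harmonic if its restriction to each domain is.
\end{defn}

From now on we just say \emph{harmonic}. This property passes to subdomains, and for a Hadamard manifold $Y$ it is equivalent to being a smooth harmonic map. We will use the following known facts, none of which requires $Y$ to be locally compact.

\begin{enumerate}
\item[(H1)] Harmonic maps have locally Lipschitz representatives, with which we identify them. For every Lipschitz map $f\colon X\to Y$ there is a unique continuous $u\colon\overline\Omega\to Y$ which is harmonic in $\Omega$ and equals $f$ on $\partial\Omega$. See \cite[Theorems 2.2 and 2.4.6]{KS93} and \cite{Ser94}. We call $u$ the \emph{harmonic replacement} of $f$ in $\Omega$.
\item[(H2)] If $u$ and $v$ are harmonic and $y\in Y$ then $d^2(u,v)$ and $d(y,u)$ are subharmonic, and $\Delta d^2(y,u)\geq2e_u$. See \cite[Section 2.4]{KS93}, \cite[Lemma 10.2]{EF01}, and \cite[Lemma 2.5]{ZZZ19}.
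\item[(H3)] If $u$ is harmonic in $\Omega$ and $\bar B(x,8R)\subset\Omega$ then $(\Lip u)^2\leq C_R\vint_{B(x,4R)}e_u$ on $B(x,2R)$. See \cite[Theorem 1.4 and Remark 1.5]{ZZZ19}.
\end{enumerate}

\begin{prop}\label{prop:gradient}
Let $u$ be harmonic in $\Omega$ and let $\bar B(x,16R)\subset\Omega$. If $u$ maps $B(x,16R)$ into $\bar B(y,M)$ then
$$(\Lip u)^2\leq C_R\,\big(M^2-d^2(y,u(x))\big)\qquad\text{on $B(x,2R)$.}$$
\end{prop}

\begin{proof}
By (H2), Lemma~\ref{lem:almost-max} applies with radius $4R$ to $h=d^2(y,u)\leq M^2$ and $g=2e_u$. Insert the resulting bound into (H3).
\end{proof}

In particular, a harmonic map on $X$ at bounded distance from a coarse Lipschitz map is globally Lipschitz.

\section{Stable Lipschitz maps}\label{sec:stable}

The following notion is taken from \cite{RS25}.

\begin{defn}
A Lipschitz map $f$ from $X$ to a metric space $Y$ is stable if there is $T>0$ such that
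\begin{equation}\label{eq:stable}
 \Ex_x[d(y,f(Z_T))]\geq d(y,f(x))+1\qquad\text{for all $x\in X$ and $y\in Y$.}
\end{equation}
\end{defn}

The goal of this section is:

\begin{prop}\label{prop:stable}
Under the hypotheses of Theorem~\ref{thm:general}, the map $f$ is at bounded distance from a stable Lipschitz map.
\end{prop}

We begin with a standard regularization, compare \cite[Proposition 4.1]{SW21}.

\begin{lem}\label{lem:Lipschitz}
Every coarse Lipschitz map $f$ from $X$ to a $\CAT(0)$-space is at bounded distance from a Lipschitz map.
\end{lem}

\begin{proof}
Let $\{z_i\}$ be a maximal $1$-separated subset of $X$. Put $\psi_i:=\max\{0,2-d(z_i,\cdot)\}$ and $\varphi_i:=\psi_i/\sum_j\psi_j$. We have $\sum_j\psi_j\geq1$, and a bounded number of the $\psi_j$ are non-zero at each point. Thus $\sum_i|\varphi_i(x)-\varphi_i(x')|\leq Cd(x,x')$. Let $\tilde f(x)$ be the barycenter of the measure $\nu_x:=\sum_i\varphi_i(x)\delta_{f(z_i)}$. If $d(x,x')\leq1$ then $\nu_x$ and $\nu_{x'}$ are supported in $\bar B(f(x),3L+c)$, so their $L^1$-Wasserstein distance is at most $Cd(x,x')$. The barycenter is $1$-Lipschitz for this distance \cite[Theorem 6.3]{Stu03}. Hence $\tilde f$ is Lipschitz and $d(\tilde f,f)\leq3L+c$.
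\end{proof}

The next lemma shows that a chain in a hyperbolic space moves away from a given point $y$, unless it returns close to itself or visits one specific ball at a late time.

\begin{lem}\label{lem:progress}
Let $Y$ be geodesic and $\delta$-hyperbolic. Let $m\geq2$ be an integer, $k:=m^3$, $\ell>0$, and $r\geq\ell+\delta(\lceil\log_2k\rceil+1)$. Given $y,y_0\in Y$, let $p$ be the point of $[y_0,y]$ at distance $\min\{d(y_0,y),(m+1)r\}$ from $y_0$. Suppose that $y_1,\dots,y_k\in Y$ satisfy
\begin{enumerate}
\item[(a)] $d(y_j,y_{j+1})\leq\ell$ for $0\leq j<k$;
\item[(b)] $d(y_i,y_j)>3r$ whenever $j-i\geq m$;
\item[(c)] $d(p,y_j)>r$ whenever $j\geq m$.
\end{enumerate}
Then $d(y,y_k)-d(y,y_0)\geq(m^2-2m-3)\,r$.
\end{lem}

\begin{proof}
By \eqref{eq:chain}, every point $q$ with $(y_0\mid y_k)_q\leq\delta$ is within distance $r$ of some $y_j$.

Let $N:=\lceil d(y_0,y_k)/r\rceil$ and choose points $q_0=y_0,q_1,\dots,q_N=y_k$ on $[y_0,y_k]$ with $d(q_i,q_{i+1})\leq r$. Choose indices $j(i)$ with $d(q_i,y_{j(i)})\leq r$, where $j(0)=0$ and $j(N)=k$. By (b) we have $|j(i+1)-j(i)|<m$ for all $i$. Hence $k\leq Nm$ and
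\begin{equation}\label{eq:far}
 d(y_0,y_k)\geq(m^2-1)\,r.
\end{equation}

We claim that $(y\mid y_k)_{y_0}\leq(m+1)r$. Suppose not. Then $d(y_0,y)>(m+1)r$, so $(p\mid y)_{y_0}=d(y_0,p)=(m+1)r$. Hyperbolicity gives $(p\mid y_k)_{y_0}\geq d(y_0,p)-\delta$, which is the same as $(y_0\mid y_k)_p\leq\delta$. Thus $d(p,y_j)\leq r$ for some $j$. Then $j\ell\geq d(y_0,y_j)\geq mr$ and so $j\geq m$, contrary to (c). This proves the claim. Since $d(y,y_k)-d(y,y_0)=d(y_0,y_k)-2(y\mid y_k)_{y_0}$, the lemma follows from the claim and \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Condition \eqref{eq:growth} is unaffected by a bounded perturbation of $f$. By Lemma~\ref{lem:Lipschitz} we may thus assume that $f$ is $L$-Lipschitz with $L\geq1$. Let $Y$ be $\delta$-hyperbolic. For an integer $m\geq2$ put
$$k:=m^3,\qquad\ell:=9L\log m,\qquad r:=A\log m,$$
where $A=A(L,\delta)$ is so large that $r\geq\ell+\delta(\lceil\log_2k\rceil+1)$ for all $m\geq2$. There are arbitrarily large $m$ with
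\begin{equation}\label{eq:good-m}
 N_f(3r)\leq e^{\sqrt m}.
\end{equation}
Indeed, take a large $s$ with $N_f(s)\leq\exp(e^{s/(12A)})$ and let $m:=\lfloor e^{s/(3A)}\rfloor$. Then $3r\leq s$ and $e^{s/(12A)}\leq(m+1)^{1/4}\leq\sqrt m$. We only consider such $m$. The constants below do not depend on $m$.

Fix $x\in X$ and $y\in Y$. Start the Brownian motion at $x$ and set $y_j:=f(Z_j)$. Notice that the point $p$ of Lemma~\ref{lem:progress} is not random. Let $\mathcal B$ be the event that one of (a), (b), (c) fails. By \eqref{eq:tail}, condition (a) fails with probability at most $Ckm^{-9}$. By \eqref{eq:dissipative} and \eqref{eq:good-m},
$$\Pb_z\big(d(q,f(Z_j))\leq3r\big)\leq Ce^{\sqrt m-\lambda m}\qquad\text{for all $z\in X$, $q\in Y$, $j\geq m$.}$$
We use this with $z=x$ and $q=p$ for (c) and, after conditioning on $Z_i$, with $z=Z_i$ and $q=y_i$ for (b). Altogether,
$$\Pb_x(\mathcal B)\leq Cm^{-6}+Ck^2e^{\sqrt m-\lambda m}\leq Cm^{-6}.$$
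For large $m$, the random variable $V:=d(y,y_k)-d(y,y_0)$ is at least $m^2/2$ outside $\mathcal B$, by Lemma~\ref{lem:progress}. It is always at least $-LS_k$. The Cauchy-Schwarz inequality and \eqref{eq:moments} give
$$\Ex_x[V]\geq\frac{m^2}2\big(1-\Pb_x(\mathcal B)\big)-Ck\,\Pb_x(\mathcal B)^{1/2}\geq\frac{m^2}2-C.$$
So \eqref{eq:stable} holds with $T=m^3$ once $m$ is large enough.
\end{proof}

\section{The boundary estimate}\label{sec:boundary}

We call a domain $\Omega$ \emph{admissible} if every point of $X\setminus\Omega$ is within distance $2$ of a point $z$ with $B(z,1)\cap\Omega=\emptyset$. There is an exhaustion of $X$ by admissible domains $\Omega_k$ with $\overline\Omega_k\subset\Omega_{k+1}$. To see this, fix $o\in X$, set $F_k:=X\setminus B(o,3k+3)$, and take any domain $\Omega_k$ with
$$\{d(\cdot,F_k)\geq2\}\subset\Omega_k\subset\{d(\cdot,F_k)>1\}.$$

In this section and the next, $Y$ is any $\CAT(0)$-space, $f\colon X\to Y$ is $L$-Lipschitz, and $u$ is the harmonic replacement of $f$ in an admissible domain $\Omega$. Let $\rho$ be the maximum of $d(u,f)$ on $\overline\Omega$. Since we aim to bound $\rho$ from above, we assume $\rho>0$ and fix $x\in\Omega$ with $d(u(x),f(x))=\rho$.

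\begin{prop}\label{prop:boundary}
If $d(x,X\setminus\Omega)\leq R$ then $\rho\leq C_RL$.
\end{prop}

\begin{proof}
Let $\tau$ be the exit time from $\Omega$ and let $\tau':=\min\{\tau,1\}$. Admissibility and \eqref{eq:hit} give $\Pb_x(\tau\leq1)\geq c_{R+2}$. The function $d(f(x),u(\cdot))$ is subharmonic, and $u=f$ on $\partial\Omega$. Therefore
\begin{align*}
 \rho\leq\Ex_x[d(f(x),u(Z_{\tau'}))]&\leq\Ex_x[d(f(x),f(Z_{\tau'}))]+\Ex_x[d(f(Z_{\tau'}),u(Z_{\tau'}))]\\
 &\leq L\,\Ex_x[S_1]+(1-c_{R+2})\,\rho.
\end{align*}
By \eqref{eq:moments} this proves the proposition.
\end{proof}

\section{Distance between harmonic and stable maps}\label{sec:distance}

The following estimate is modeled on \cite{RS25}, where the Ptolemy inequality plays the role of \eqref{eq:quad}.

\begin{prop}\label{prop:distance}
If $f$ is stable then $\rho$ is bounded by a constant which does not depend on the admissible domain $\Omega$.
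\end{prop}

\begin{proof}
Let $T$ be as in \eqref{eq:stable}. By \eqref{eq:moments} there is $R\geq1$, depending only on $X$, $L$, and $T$, with $2L\,\Ex_x[S_T\mathbf 1_{\{S_T\geq R\}}]\leq\frac12$. Let $\tau$ be the minimum of $T$ and the exit time from $B(x,R)$. Then $d(Z_\tau,Z_T)\leq2S_T\mathbf 1_{\{S_T\geq R\}}$, so \eqref{eq:stable} with $y=u(x)$ gives
\begin{equation}\label{eq:diag1}
 \Ex_x[d(u(x),f(Z_\tau))]\geq\rho+\tfrac12.
\end{equation}
By Proposition~\ref{prop:boundary} we may assume that $\bar B(x,16R)\subset\Omega$. By (H2),
\begin{equation}\label{eq:diag2}
 \Ex_x[d^2(f(x),u(Z_\tau))]\geq\rho^2.
\end{equation}
The map $u$ sends $B(x,16R)$ into the closed ball of radius $\rho+16LR$ around $f(x)$, and $d(f(x),u(x))=\rho$. Proposition~\ref{prop:gradient} thus shows that $\Lip u\leq C\sqrt{\rho+1}$ on $B(x,2R)$, with $C$ depending only on $X$, $L$, and $R$. For $z\in\bar B(x,R)$, inequality \eqref{eq:quad} now yields
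\begin{align*}
 d^2(u(x),f(z))+d^2(f(x),u(z))&\leq2\rho^2+2\,d(u(x),u(z))\,d(f(x),f(z))\\
 &\leq2\rho^2+2CLR^2\sqrt{\rho+1}.
\end{align*}
We put $z=Z_\tau$ and take expectations. By \eqref{eq:diag1}, \eqref{eq:diag2}, and Jensen's inequality, the left side is then at least $2\rho^2+\rho$. Hence $\rho\leq2CLR^2\sqrt{\rho+1}$, which bounds $\rho$.
\end{proof}

\section{Passing to the limit without local compactness}\label{sec:limit}

The next theorem is due to \cite{RS25} when $Y$ is locally compact. Together with Proposition~\ref{prop:stable} it proves Theorem~\ref{thm:general}; notice that a dissipative manifold is non-compact.

\begin{thm}\label{thm:criterion}
Every stable Lipschitz map $f$ from $X$ to a $\CAT(0)$-space $Y$ is at bounded distance from a Lipschitz harmonic map.
\end{thm}

Let $(\Omega_k)$ be the exhaustion from Section~\ref{sec:boundary} and let $u_k$ be the harmonic replacement of $f$ in $\Omega_k$. By Proposition~\ref{prop:distance} there is $\rho$ with $d(u_k,f)\leq\rho$ for all $k$. By Proposition~\ref{prop:gradient} there is $L'$ such that, on any given bounded set, $u_k$ is $L'$-Lipschitz for all large $k$.

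Fix a non-principal ultrafilter $\omega$ on $\N$ and define, for $x\in X$ and $y\in Y$,
$$F_x(y):=\lim\nolimits_\omega d^2(y,u_k(x)).$$
The function $F_x$ is continuous, and along every geodesic $\gamma\colon[0,1]\to Y$ it satisfies $F_x(\gamma_t)\leq(1-t)F_x(\gamma_0)+tF_x(\gamma_1)-t(1-t)d^2(\gamma_0,\gamma_1)$. Minimizing sequences are therefore Cauchy. So $F_x$ has a unique minimizer $v(x)$ and, with $\varphi(x):=F_x(v(x))$,
\begin{equation}\label{eq:variance}
 F_x(y)\geq\varphi(x)+d^2(y,v(x))\qquad\text{for all $y\in Y$.}
\end{equation}
Taking $y=f(x)$ we find $\varphi\leq\rho^2$ and $d(v,f)\leq\rho$. By \eqref{eq:variance} and \eqref{eq:quad},
\begin{align*}
 2d^2(v(x),v(x'))&\leq F_x(v(x'))+F_{x'}(v(x))-F_x(v(x))-F_{x'}(v(x'))\\
 &\leq2\,d(v(x),v(x'))\cdot L'd(x,x').
\end{align*}
Hence $v$ is $L'$-Lipschitz, and $\sqrt\varphi=\lim_\omega d(v,u_k)$ is $2L'$-Lipschitz.

We do not claim that $v$ is harmonic. Instead, let $v_j$ be the harmonic replacement of $v$ in $\Omega_j$, and let $h_j$ be the harmonic function on $\Omega_j$ with boundary values $\varphi$.

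\begin{lem}\label{lem:Cauchy}
We have $d^2(v_j,v)\leq h_j-\varphi$ on $\overline\Omega_j$. If $i<j$ then $d^2(v_i,v_j)\leq h_j-h_i$ on $\overline\Omega_i$.
\end{lem}

\begin{proof}
Let $\varepsilon>0$. The functions $d^2(v,u_k)$ with $k$ large are equicontinuous on the compact set $\partial\Omega_j$. Thus, for $\omega$-almost every $k$, we have $d^2(v_j,u_k)=d^2(v,u_k)\leq\varphi+\varepsilon$ on $\partial\Omega_j$. By (H2) and the maximum principle, $d^2(v_j,u_k)\leq h_j+\varepsilon$ on $\overline\Omega_j$. It follows that $F_x(v_j(x))\leq h_j(x)$ for $x\in\overline\Omega_j$, and \eqref{eq:variance} gives the first assertion.

On $\partial\Omega_i$ we have $v_i=v$ and $h_i=\varphi$, so there the second assertion reduces to the first. It extends to $\Omega_i$ because $d^2(v_i,v_j)$ is subharmonic and $h_j-h_i$ is harmonic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For each $x\in X$ the sequence $h_j(x)$ is non-decreasing by Lemma~\ref{lem:Cauchy}, and it is bounded by $\rho^2$. It thus converges, and the lemma shows that $v_j(x)$ is a Cauchy sequence. Call its limit $u(x)$. The lemma also gives $d(v_j,v)\leq\rho$ and hence $d(v_j,f)\leq2\rho$. By Proposition~\ref{prop:gradient} there is $L''$ such that, on any given bounded set, $v_j$ is $L''$-Lipschitz for large $j$. So the convergence is locally uniform, $u$ is $L''$-Lipschitz, and $d(u,f)\leq2\rho$.

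Finally, let $\Omega$ be a domain and $u'$ the harmonic replacement of $u$ in $\Omega$. By (H2) we have $\max_{\overline\Omega}d(u',v_j)\leq\max_{\partial\Omega}d(u,v_j)$ for large $j$, and the right side tends to $0$. Thus $u=u'$ on $\Omega$, and $u$ is harmonic.
\end{proof}

\section{Completing the proof of the main theorem}\label{sec:main}

Let $X$ be as in Theorem~\ref{thm:main}. For a quasi-isometric map $f$, preimages of balls of radius $r$ have diameter at most $L(2r+c)$, so $N_f(r)\leq Ce^{Cr}$. Hence (iii) implies (i) by Theorem~\ref{thm:general}. Clearly (i) implies (ii), and Lemma~\ref{lem:gap} takes care of (iv). For the rest of the section we assume (ii) and we prove (iii).

Let $\W$ be the set of $1$-Lipschitz functions $w\colon X\to[1,2]$. With the topology of locally uniform convergence it is a compact metrizable space. For $w\in\W$ let $d_w(x,x')$ be the infimum of $\int_\gamma w$ over all curves $\gamma$ from $x$ to $x'$. This is a geodesic metric with $d\leq d_w\leq2d$.

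\begin{lem}\label{lem:Baire}
There is $C_0$ such that for all $w\in\W$ we have
\begin{equation}\label{eq:Baire}
 \Ex_x[d_w(y,Z_t)]\geq d_w(y,x)-C_0\qquad\text{for all $x,y\in X$ and $t\geq0$.}
\end{equation}
\end{lem}

\begin{proof}
For $N\in\N$ let $\W_N$ be the set of those $w$ which satisfy \eqref{eq:Baire} with $C_0=N$. If $w_i\to w$ then $d_{w_i}\to d_w$ pointwise, because the relevant geodesics stay in a fixed ball. So $\W_N$ is closed, by dominated convergence.

Let $w\in\W$. The geodesic space $(X,d_w)$ is biLipschitz to $X$, so it is Gromov hyperbolic and has bounded growth at some scale. Let $f\colon(X,d_w)\to\Hyp^k$ and $\mu>0$ be given by the Bonk-Schramm theorem. Then $f$ is quasi-isometric with respect to $d$. By (ii), it is at bounded distance from a map $u$ which is harmonic for the original metric of $X$. For each $y\in X$, the function $\mu^{-1}d(f(y),u(\cdot))$ is subharmonic, and its difference from $d_w(y,\cdot)$ is bounded independently of $y$. By Section~\ref{sec:BM}, it follows that $w\in\W_N$ for some $N$.

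By Baire's theorem, some $\W_N$ has an interior point $w_0$. Hence there is a ball $B(o,R)$ such that $\W_N$ contains all elements of $\W$ which agree with $w_0$ on $B(o,R)$. Now let $w\in\W$ be arbitrary. The function which equals $w_0$ on $B(o,R)$ and $w$ outside $B(o,R+1)$ is $1$-Lipschitz, since its values lie in $[1,2]$. It thus extends to some $w'\in\W$, and $w'\in\W_N$. If a curve meets $\bar B(o,R+1)$ then the part between its first and last visit to this ball can be replaced by two geodesics through $o$. This shows that $|d_w-d_{w'}|\leq4(R+1)$. So $C_0:=N+8(R+1)$ has the desired property.
\end{proof}

\begin{lem}\label{lem:id-stable}
The identity map of $X$ is stable.
\end{lem}

\begin{proof}
Let $X$ be $\delta$-hyperbolic. By the Morse lemma \cite[Theorem III.H.1.7]{BrH99} there is $K$ such that, for all $w\in\W$, each $d_w$-geodesic lies in the $K$-neighborhood of any $d$-geodesic with the same endpoints. Fix $x,y\in X$ and a $d$-geodesic $[x,y]$. Choose $w\in\W$ equal to $2$ on the $K$-neighborhood of $[x,y]$ and equal to $1$ outside the $(K+1)$-neighborhood. Then $d_w(x,y)=2d(x,y)$.

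Let $z\in X$, put $s:=d(x,z)$ and $G:=(y\mid z)_x$, and let $p$ be a point of $[x,y]$ nearest to $z$. By \eqref{eq:dist-geodesic} we have $d(p,z)\leq s-G+2\delta$ and hence $d(x,p)\geq G-2\delta$. Moreover, $d_w(p,z)\leq d(p,z)+K+1$. Consequently,
$$d_w(y,z)-d_w(y,x)\leq-2d(x,p)+d(p,z)+K+1\leq s-3G+K',$$
where $K':=6\delta+K+1$. Since $d(y,z)-d(y,x)=s-2G$, this can be written as
$$3\,[d(y,z)-d(y,x)]\geq d(x,z)+2\,[d_w(y,z)-d_w(y,x)]-2K'.$$
We put $z=Z_k$ and use Lemma~\ref{lem:Baire} to obtain
\begin{equation}\label{eq:drift}
 3\,\big(\Ex_x[d(y,Z_k)]-d(y,x)\big)\geq\Ex_x[d(x,Z_k)]-2C_0-2K'.
\end{equation}

It remains to make $\Ex_x[d(x,Z_k)]$ large, uniformly in $x$. Let $R>C_0$ and let $\tau$ be the first integer $j$ with $d(x,Z_j)\geq R$. As $X$ is non-compact, there is a point at distance $R+1$ from $x$. The unit ball around it misses $B(x,R)$, so \eqref{eq:hit} gives $\Pb_x(\tau>k)\leq(1-c_{2R+1})^k$. By the Markov property at time $\tau$ and \eqref{eq:Baire} with $w\equiv1$,
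$$\Ex_x[d(x,Z_k)]\geq(R-C_0)\big(1-(1-c_{2R+1})^k\big).$$
If we choose first $R$ and then $k$ large, the right side of \eqref{eq:drift} is at least $3$ for all $x$.
\end{proof}

We can now prove (iii). Let $T$ be as in \eqref{eq:stable} for the identity map. Given $x,z\in X$, put $V:=d(z,Z_T)-d(z,x)$. Then $\Ex_x[V]\geq1$ and $|V|\leq S_T$. For $0<\theta\leq\frac14$ we have $e^{-\theta V}\leq1-\theta V+\theta^2S_T^2e^{S_T/4}$. By \eqref{eq:moments} we can thus fix $\theta$, independently of $x$ and $z$, such that
$$\Ex_x[e^{-\theta d(z,Z_T)}]\leq(1-\theta/2)\,e^{-\theta d(z,x)}.$$
Iterating with the Markov property, we get $\Ex_x[e^{-\theta d(z,Z_t)}]\leq(1-\theta/2)^{\lfloor t/T\rfloor}$ for all $t>0$. Hence
$$\Pb_x(Z_t\in B(z,1))\leq e^\theta(1-\theta/2)^{\lfloor t/T\rfloor}.$$
So $X$ is dissipative, and Theorem~\ref{thm:main} is proved. \qed

\section{Hadamard manifolds and uniqueness}\label{sec:uniqueness}

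In this section we prove Theorem~\ref{thm:Hadamard}. Since $f$ is quasi-isometric, $X$ is Gromov hyperbolic. A theorem of Cao \cite{Cao00}, see also \cite{MR18}, states that a non-compact Gromov hyperbolic manifold has positive Cheeger constant if it has Ricci curvature bounded from below, positive injectivity radius, and a quasi-pole, and if the connected components of its boundary at infinity have diameters bounded away from zero. Every point of our $X$ is a pole, and the boundary is the connected sphere $S^{n-1}$. So Cheeger's inequality gives $\lambda_1(X)>0$. Unit balls in $X$ have at least Euclidean volume, and existence follows from Theorem~\ref{thm:main}.

We turn to uniqueness and assume that $Y$ is $\CAT(-1)$. If $u\colon X\to Y$ is Lipschitz then, for almost every $x$, the limit
$$q_u(\xi):=\lim_{\varepsilon\to0}\varepsilon^{-2}d^2\big(u(x),u(\exp_x\varepsilon\xi)\big)$$
exists for all $\xi\in T_xX$ and is a quadratic form with trace $e_u(x)$, see \cite{Kir94} and \cite[Section 2.3]{KS93}. Let $\sigma_u(x)$ be the minimum of $\sqrt{q_u}$ on the unit sphere of $T_xX$.

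The following inequality is a version, for singular targets, of a classical computation of Schoen-Yau \cite{SY79}. Its proof refines the variation used in \cite[Section 2.4]{KS93}.

\begin{lem}\label{lem:strict}
If $u,v\colon X\to Y$ are Lipschitz harmonic maps then $D:=d(u,v)$ satisfies
$$\Delta(D^2)\geq2D\tanh(D/2)\,\sigma_u^2.$$
\end{lem}

\begin{proof}
By (H2), $\Delta(D^2)$ is a non-negative measure. It therefore suffices to prove $\Delta D\geq\tanh(D/2)\,\sigma_u^2$ on the open set $U:=\{D>0\}$.

By \eqref{eq:quad}, the function $d^2(u(\cdot),y)-d^2(u(\cdot),y')$ is Lipschitz with constant at most $Cd(y,y')$. We apply Rademacher's theorem for $y$ in a countable dense subset of $v(X)$ and conclude that, at almost every point, $d^2(u(\cdot),y)$ is differentiable for all $y\in v(X)$. Hence, for almost every $x\in U$, the function $z\mapsto-d(u(z),v(x))$ has a differential $\ell_x$ at $z=x$.

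Let $\eta\in C_c^\infty(U)$ be non-negative and let $t>0$ be so small that $s:=t\eta\leq D/2$. Let $u_t(x)$ and $v_t(x)$ be the points of $[u(x),v(x)]$ at distance $s(x)$ from $u(x)$ and from $v(x)$, respectively. The maps $u_t$ and $v_t$ are Lipschitz and agree with $u$ and $v$ off the support of $\eta$. Fix $x\in U$ at which $\ell_x$, $\nabla D$, and the forms $q_u,q_v,q_{u_t},q_{v_t}$ exist. Let $\xi\in T_xX$ and $z:=\exp_x\varepsilon\xi$ with $\varepsilon>0$.

By Reshetnyak's majorization theorem \cite{Res68}, there are a convex, possibly degenerate, quadrilateral in $\Hyp^2$ with vertices $P,P',Q',Q$ and a $1$-Lipschitz map from it to $Y$ which sends the vertices to $u(x),u(z),v(z),v(x)$ and is isometric on each side. We take $P$ and $Q$ independent of $\varepsilon$. Along a sequence $\varepsilon\to0$, the vectors $\varepsilon^{-1}\exp_P^{-1}P'$ and $\varepsilon^{-1}\exp_Q^{-1}Q'$ converge. Write the limits as $(a,\alpha)$ and $(b,\beta)$ in a parallel orthonormal frame along $[P,Q]$ whose first vector points from $P$ to $Q$. Then
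$$q_u(\xi)=a^2+\alpha^2,\qquad q_v(\xi)=b^2+\beta^2,\qquad\partial_\xi D=b-a.$$
The diagonals satisfy
$$d(u(z),v(x))\leq D(x)-\varepsilon a+o(\varepsilon),\qquad d(u(x),v(z))\leq D(x)+\varepsilon b+o(\varepsilon).$$
By \eqref{eq:quad}, the sum of their squares is $D^2(x)+D^2(z)+O(\varepsilon^2)$. So both inequalities are equalities up to $o(\varepsilon)$, and $a=\ell_x(\xi)$. In particular, the quadratic form $q_u-\ell_x^2$ is non-negative. Its trace is at least $\sigma_u^2(x)$, because $n\geq2$ and so the kernel of $\ell_x$ contains a unit vector.

Put $c_1:=\sinh(D-s)/\sinh D$ and $c_2:=\sinh s/\sinh D$, evaluated at $x$. The formula for Jacobi fields in $\Hyp^2$ and the $1$-Lipschitz property of the majorizing map give
\begin{align*}
 q_{u_t}(\xi)&\leq(a+\partial_\xi s)^2+(c_1\alpha+c_2\beta)^2,\\
 q_{v_t}(\xi)&\leq(b-\partial_\xi s)^2+(c_2\alpha+c_1\beta)^2.
\end{align*}
The two last terms add up to at most $\kappa^2(\alpha^2+\beta^2)$, where $\kappa:=c_1+c_2=\cosh(D/2-s)/\cosh(D/2)\leq1$. Thus
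$$q_{u_t}(\xi)+q_{v_t}(\xi)\leq q_u(\xi)+q_v(\xi)-2\,\partial_\xi s\,\partial_\xi D+2(\partial_\xi s)^2-(1-\kappa^2)\big(q_u(\xi)-\ell_x(\xi)^2\big).$$
We take traces and integrate. Since $u$ and $v$ minimize energy,
$$0\leq\int_U\Big(-2t\langle\nabla\eta,\nabla D\rangle+2t^2|\nabla\eta|^2-(1-\kappa^2)\,\sigma_u^2\Big).$$
Finally, $1-\kappa^2=2t\eta\tanh(D/2)+O(t^2)$. Dividing by $2t$ and letting $t\to0$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:rank}
If $u\colon X\to Y$ is Lipschitz and quasi-isometric then there are $R,c_0>0$ with $\vint_{B(x,R)}\sigma_u^2\geq c_0$ for all $x\in X$.
\end{lem}

\begin{proof}
Let $L$ and $c$ be the quasi-isometry constants of $u$ and set $R:=\sqrt nLc+1$. Fix $x$ and identify $T_xX$ isometrically with $\R^n$. Since $X$ is a Hadamard manifold, $\psi:=\exp_x^{-1}$ is $1$-Lipschitz. Define $\Psi\colon Y\to\R^n$ by
$$\Psi_i(y):=\inf_{z\in X}\big[\psi_i(z)+L\,d(y,u(z))\big].$$
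From $L\,d(u(z),u(z'))\geq d(z,z')-Lc$ we get $\psi_i-Lc\leq\Psi_i\circ u\leq\psi_i$. So each $\Psi_i$ is finite and $L$-Lipschitz, and $|\Psi\circ u-\psi|\leq R-1$. By Brouwer's fixed point theorem, the image of $\bar B(x,R)$ under $\Psi\circ u$ contains the unit ball of $\R^n$. Almost everywhere, the singular values of the differential of $\Psi\circ u$ are uniformly bounded and the smallest one is at most $\sqrt nL\sigma_u$. The area formula therefore bounds $\int_{B(x,R)}\sigma_u$ from below by a positive constant independent of $x$. Since $\vol(B(x,R))\leq C_R$, the lemma follows from the Cauchy-Schwarz inequality.
\end{proof}

Now let $u$ and $v$ be harmonic maps at bounded distance from $f$. They are quasi-isometric, and they are Lipschitz by Proposition~\ref{prop:gradient}. Put $D:=d(u,v)$ and $g:=2D\tanh(D/2)\,\sigma_u^2$, and suppose that $\rho:=\sup D>0$. Since $\sigma_u$ is bounded, we have $\sigma_u^2\leq C(g+\rho^2-D^2)$, as one sees by distinguishing the cases $D\geq\rho/2$ and $D<\rho/2$. Lemmas~\ref{lem:rank}, \ref{lem:strict}, and \ref{lem:almost-max} give
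$$c_0\leq\vint_{B(x,R)}\sigma_u^2\leq C\,(\rho^2-D^2(x))$$
for all $x\in X$. This contradicts the definition of $\rho$. Hence $u=v$, and Theorem~\ref{thm:Hadamard} is proved. \qed

\section{Two counterexamples}\label{sec:examples}

Both parts of Theorem~\ref{thm:examples} use the same construction. For a Hadamard manifold $(\Sigma,g_\Sigma)$, let $H(\Sigma)$ be the manifold $\Sigma\times(0,\infty)$ with the metric $g=t^{-2}(g_\Sigma+dt^2)$. This is the warped product $\R\times_{e^s}\Sigma$ with $s=-\log t$. The standard formulas for warped products show that $H(\Sigma)$ is a Hadamard manifold of sectional curvature at most $-1$, that the $1$-Lipschitz function $-\log t$ is convex, and that the Hessian of $1/t$ is $g/t$. For each geodesic line $\gamma$ in $\Sigma$, the surface $\gamma\times(0,\infty)$ is a totally geodesic hyperbolic plane. Hence
\begin{equation}\label{eq:cone}
 \cosh d\big((p,t),(p',t')\big)=\frac{d_\Sigma^2(p,p')+t^2+t'^2}{2tt'}.
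\end{equation}

In the first example, Brownian motion on $\Sigma$ reaches infinity in finite time. That unbounded negative curvature can lead to pathological behavior of Brownian motion is well known from the work of Ancona \cite{Anc94}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(a)]
Let $\Sigma$ be $\R^{n-1}$ with the metric $g_\Sigma=dr^2+j(r)^2d\theta^2$ in polar coordinates, where $j(r):=re^{r^4}$. Let $\Sigma'$ be $\R^{n-1}$ with the metric $(1+r^2)g_\Sigma$. Both metrics are complete and rotationally symmetric. The derivatives of their warping functions with respect to arc-length are $j'$ and $j'+r^2e^{r^4}/(1+r^2)$. These are increasing and at least $1$, so $\Sigma$ and $\Sigma'$ are Hadamard manifolds. Put $X:=H(\Sigma)$ and $Y:=H(\Sigma')$ and define a bijection $f\colon X\to Y$ by
$$f(p,t):=(p,\,t\Lambda(p,t)),\qquad\Lambda(p,t):=\sqrt{1+r(p)^2+t^2}.$$

We first show that $f$ is quasi-isometric. Let $x=(p,t)$ and $x'=(p',t')$. Denote by $r,r'$ and $\Lambda,\Lambda'$ the corresponding values of $r$ and $\Lambda$, and put $a:=d_\Sigma(p,p')$ and $b:=d_{\Sigma'}(p,p')$. We write $\asymp$ for equality up to universal factors. Then $b\asymp a(1+r+r')$. Indeed, the upper bound holds because the radial coordinate is convex on $\Sigma$. For the lower bound, assume $r\geq r'$. Then $a\leq2r$, so every curve from $p$ to $p'$ begins with a piece of $\Sigma$-length $a/4$ on which the radial coordinate is at least $r/2$. It follows that
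\begin{align*}
 b+t\Lambda+t'\Lambda'&\asymp a(1+r+r')+t(1+r+t)+t'(1+r'+t')\\
 &\asymp(a+t+t')(1+r+r'+t+t')\asymp(a+t+t')\max\{\Lambda,\Lambda'\}.
\end{align*}
In the second step we used $tt'\leq t^2+t'^2$, $tr'\leq tr+ta$, and $ta\leq t^2+a(r+r')$, as well as the symmetric inequalities. By \eqref{eq:cone} we have $d(x,x')=\log\frac{(a+t+t')^2}{tt'}+O(1)$, and similarly in $Y$. Therefore
$$d(f(x),f(x'))=d(x,x')+|\log\Lambda-\log\Lambda'|+O(1).$$
The gradient of $\log\Lambda$ on $X$ has norm $t\sqrt{r^2+t^2}/\Lambda^2\leq1$. So $f$ is quasi-isometric.

Next we construct a harmonic function on a slab in $X$. The radial function
$$\chi(r):=\int_0^r\int_0^s\Big(\frac{j(\tau)}{j(s)}\Big)^{n-2}d\tau\,ds$$
satisfies $\Delta_\Sigma\chi=1$. It is bounded, since the inner integral is at most $\int_0^se^{-s^3(s-\tau)}d\tau\leq\min\{s,s^{-3}\}$. Let $\eta$ solve $\eta''-(n-2)\eta'/t=-1$ on $[1,2]$ with $\eta(1)=\eta(2)=0$. Then $\eta>0$ on $(1,2)$. The Laplacian of $X$ is $t^2(\Delta_\Sigma+\partial_t^2-(n-2)t^{-1}\partial_t)$, so for $A\geq1$ the function
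$$\psi(p,t):=\chi(r(p))-\sup\chi+A^2\eta(t/A)$$
is harmonic on the slab $\Sigma\times[A,2A]$. It is bounded, and it is non-positive on the boundary of the slab. We fix $A$ so large that $\psi$ is positive somewhere.

Suppose that $u$ is a harmonic map at bounded distance from $f$. The composition of $u$ with the convex function $-\log t$ is subharmonic and at bounded distance from $-\log(t\Lambda)$. Subtracting a constant, we obtain a subharmonic function $h$ with $h\leq-\log\Lambda\leq0$ on the slab. For every $\varepsilon>0$ the subharmonic function $\psi+\varepsilon h$ is then non-positive on the boundary of the slab and outside a compact subset of it. By the maximum principle it is non-positive on the whole slab. Letting $\varepsilon\to0$ gives $\psi\leq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(b)]
Let $X:=\Hyp^n$, $Y:=H(\Hyp^n)$, and $f(x):=(x,1)$. By \eqref{eq:cone},
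$$2\sinh\big(\tfrac12d(f(x),f(x'))\big)=d(x,x').$$
So $f$ is a coarse embedding, and preimages of balls of radius $r$ have diameter at most $e^r$. Hence $N_f(r)\leq C\exp(Ce^r)\leq\exp(e^{2r})$ for large $r$.

Suppose that $u$ is harmonic and $d(u,f)\leq\rho$. Choose $R$ so large that $d(u(x),u(z))\geq1$ whenever $d(x,z)=R$. By (H3) there is $c_0>0$ with $\vint_{B(x,4R)}e_u\geq c_0$ for all $x$. The composition $h$ of $u$ with the function $1/t$ takes values in $[e^{-\rho},e^\rho]$ and satisfies $\Delta h=h\,e_u\geq e^{-\rho}e_u$. Lemma~\ref{lem:almost-max} now gives $e^{-\rho}c_0\leq C_{4R}(\sup h-h(x))$ for all $x\in X$, which is impossible.
\end{proof}

\begin{thebibliography}{BrH99}

\bibitem[Anc94]{Anc94} A.~Ancona, \emph{Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature}, Rev. Mat. Iberoamericana 10 (1994).

\bibitem[BH17]{BH17} Y.~Benoist and D.~Hulin, \emph{Harmonic quasi-isometric maps between rank one symmetric spaces}, Ann. of Math. 185 (2017).

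\bibitem[BH21]{BH21} Y.~Benoist and D.~Hulin, \emph{Harmonic quasi-isometric maps II: negatively curved manifolds}, J. Eur. Math. Soc. 23 (2021).

\bibitem[BH20]{BH20} Y.~Benoist and D.~Hulin, \emph{Harmonic quasi-isometric maps III: quotients of Hadamard manifolds}, arXiv:2007.03250.

\bibitem[BS00]{BS00} M.~Bonk and O.~Schramm, \emph{Embeddings of Gromov hyperbolic spaces}, Geom. Funct. Anal. 10 (2000).

\bibitem[BrH99]{BrH99} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Cao00]{Cao00} J.~Cao, \emph{Cheeger isoperimetric constants of Gromov-hyperbolic spaces with quasi-poles}, Commun. Contemp. Math. 2 (2000).

\bibitem[CC96]{CC96} J.~Cheeger and T.~Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem[Ede72]{Ede72} M.~Edelstein, \emph{The construction of an asymptotic center with a fixed-point property}, Bull. Amer. Math. Soc. 78 (1972).

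\bibitem[EF01]{EF01} J.~Eells and B.~Fuglede, \emph{Harmonic maps between Riemannian polyhedra}, Cambridge Univ. Press, 2001.

\bibitem[Hsu02]{Hsu02} E.~Hsu, \emph{Stochastic analysis on manifolds}, Amer. Math. Soc., 2002.

\bibitem[Kir94]{Kir94} B.~Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. 121 (1994).

\bibitem[KS93]{KS93} N.~Korevaar and R.~Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).

\bibitem[LM18]{LM18} M.~Lemm and V.~Markovic, \emph{Heat flows on hyperbolic spaces}, J. Differential Geom. 108 (2018).

\bibitem[LW98]{LW98} P.~Li and J.~Wang, \emph{Harmonic rough isometries into Hadamard space}, Asian J. Math. 2 (1998).

\bibitem[LY86]{LY86} P.~Li and S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986).

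\bibitem[Mar15]{Mar15} V.~Markovic, \emph{Harmonic maps between 3-dimensional hyperbolic spaces}, Invent. Math. 199 (2015).

\bibitem[Mar17]{Mar17} V.~Markovic, \emph{Harmonic maps and the Schoen conjecture}, J. Amer. Math. Soc. 30 (2017).

\bibitem[MR18]{MR18} \'A.~Mart\'inez-P\'erez and J.~M.~Rodr\'iguez, \emph{Cheeger isoperimetric constant of Gromov hyperbolic manifolds and graphs}, Commun. Contemp. Math. 20 (2018).

\bibitem[MS20]{MS20} P.~Mathieu and A.~Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J. 169 (2020).

\bibitem[Res68]{Res68} Yu.~G.~Reshetnyak, \emph{Non-expansive maps in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968).

\bibitem[RS25]{RS25} J.~M.~Riestenberg and P.~Smillie, \emph{Harmonic maps to Hadamard spaces and a universal higher Teichm\"uller space}, arXiv:2511.11469.

\bibitem[SC02]{SC02} L.~Saloff-Coste, \emph{Aspects of Sobolev-type inequalities}, Cambridge Univ. Press, 2002.

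\bibitem[SY79]{SY79} R.~Schoen and S.-T.~Yau, \emph{Compact group actions and the topology of manifolds with nonpositive curvature}, Topology 18 (1979).

\bibitem[Ser94]{Ser94} T.~Serbinowski, \emph{Boundary regularity of harmonic maps to nonpositively curved metric spaces}, Comm. Anal. Geom. 2 (1994).

\bibitem[SW21]{SW21} H.~Sidler and S.~Wenger, \emph{Harmonic quasi-isometric maps into Gromov hyperbolic $\CAT(0)$-spaces}, J. Differential Geom. 118 (2021); arXiv:1804.06286.

\bibitem[Stu03]{Stu03} K.-T.~Sturm, \emph{Probability measures on metric spaces of nonpositive curvature}, Contemp. Math. 338 (2003).

\bibitem[Tos23]{Tos23} O.~To\v{s}i\'c, \emph{Harmonic projections in negative curvature II: large convex sets}, arXiv:2310.05796.

\bibitem[ZZZ19]{ZZZ19} H.-C.~Zhang, X.~Zhong, and X.-P.~Zhu, \emph{Quantitative gradient estimates for harmonic maps into singular spaces}, Sci. China Math. 62 (2019); arXiv:1711.05245.

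\end{thebibliography}

\end{document}
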